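\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Regular Tunnelling Sequences Beyond the Harmonic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tunnelling splittings of individual states in a stable island of a two-dimensional analytic double well, for transverse quantum numbers $k$ up to $\hbar^{-1+\delta}$. The harmonic formula of Creagh and Whelan acquires an anharmonic factor, and the relative error is then $O(\hbar(k+1))$. The proof assumes neither integrability nor a spectral gap. It applies for all values of the transverse stiffness outside a set of measure $\hbar^n$, with $n$ arbitrary. The harmonic formula is found to hold for $k=o(\hbar^{-1/2})$ and, in general, no further.
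\end{abstract}

Where regular and chaotic motion coexist, tunnelling splittings usually vary erratically, because each state is weakly coupled to many others \cite{BTU,BSU}. Creagh and Whelan \cite{CW} found an exception. If the instanton of a double well joins a stable periodic orbit, the doublets of the surrounding island have splittings
\be\label{harm}
\Delta E_{mk}\approx\frac{2\hbar}{T_0}\,a_k\,e^{-K_0/\hbar},
\qquad
\sum_{k\ge0}a_k\xi^k=(B-2\xi+A\xi^2)^{-1/2}.
\ee
Here $T_0$ is the period, $iK_0$ is the instanton action, and $A,B$ are the diagonal entries of the instanton's monodromy matrix in the eigenbasis of the periodic orbit's. The integer $m$ counts nodes along the orbit and $k$ counts nodes across it. They obtained (\ref{harm}) by resumming a complex trace formula, with the transverse motion treated as harmonic. They saw it deteriorate as $k$ grows, and left large $k$ open. We treat all $k\le\hbar^{-1+\delta}$ for any $\delta>0$. For comparison, the whole island has of order $\hbar^{-1}$ values of $k$.

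The closest formula for large $k$ is Wilkinson's \cite{Wi}. It is a formal result, which supposes that the tori of the two wells can be continued until they meet in complex phase space, and this can fail in non-integrable systems \cite{BSU}. Rouleux \cite{Ro} outlined a treatment of tori near the bottom of the wells, under a gap condition. For highly excited states, Martinez \cite{Ma} characterised those whose splittings have the largest exponential order, and \cite{DM} does the same for resonance widths. These results give no prefactor. We know of no earlier formula with a controlled relative error in the range of $k$ considered here.

Our method combines several existing ideas. We use Gaussian beams \cite{Ra} and a quantised return map \cite{Bo} put in normal form \cite{IS}. The splitting is written as a matrix element, as in \cite{CW2}, with errors controlled by weighted estimates as in \cite{HS}. Near-degeneracies are removed by varying a parameter, an idea of Hassell \cite{Ha} that Colin de Verdi\`ere \cite{CdV} applied to elliptic orbits. The main difficulty is that large-$k$ splittings can be smaller than the $k=0$ splitting by more than any power of $\hbar$. We therefore need approximate eigenfunctions whose errors are much smaller than $e^{-k}$.

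From now on we write $h$ for $\hbar$, and take
\[
H=-\tfrac12h^2\nabla^2+V_\mu,\qquad V_\mu=V(x,y)+\mu y^2 ,
\]
with $V$ real analytic and even in each of $x$ and $y$. Put $V_0(x)=V(x,0)$. We assume the following for $(E,\mu)$ in a neighbourhood of a compact rectangle $\mathcal E\times\mathcal M$.
\begin{enumerate}
\item[(i)] $V_\mu\ge V_0(x)$, and $V_\mu\to\infty$ at infinity. On $x\ge0$, the function $V_0-E$ has exactly two zeros $0<x_1<x_2$. They are simple, and $V_0<E$ between them.
\item[(ii)] The periodic orbit on $[x_1,x_2]\times\{0\}$ is stable. Its stability angle satisfies $e^{ij\alpha}\ne1$ for $1\le j\le M$.
\item[(iii)] $AB\neq1$.
\end{enumerate}
The example of \cite{CW} is $V=(x^2-1)^4+x^2y^2$, with $\mu=2/5$ and $E=9/10$. It satisfies (i), and the orbit is reported there to be stable with $AB\approx-3.5$. The resonances excluded in (ii) lie on isolated curves, since we shall see that $\partial_\mu\alpha>0$.

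Let $x(t)$ be the orbit, with $x(0)=x_1$, and let $S_0$ be its action. Write $p=\sqrt{2|E-V_0|}$ and $\omega^2=\partial_y^2V_\mu(x,0)$. Stability and time reversal give a solution of $\ddot Y+\omega^2Y=0$ with
\[
Y(t+T_0)=e^{i\alpha}Y(t),\qquad Y(0)>0,\qquad \dot Y(0)=i/Y(0).
\]
We define $\alpha$ as the total increase of $\arg Y$, and put $\tilde Y(t)=Y(-t)$. At time $t=-i\tau$ the orbit is under the barrier, and it reaches $x=0$ at some $\tau=\tau_0$. There $Y$ and $Y'=dY/d\tau$ are positive, because $\omega^2\ge0$. Taking Wronskians of $Y$ and $\tilde Y$ with their mirror images at $\tau_0$ gives $B=YY'$ and $A=-\tilde Y\tilde Y'$. We also set
\be\label{srho}
s=1-\tilde YY'\big|_{\tau_0},\qquad \rho=(1+|s|)/B .
\ee
Since $Y'\tilde Y-Y\tilde Y'=2$, we have $AB=1-s^2$, so (iii) says that $s\ne0$.

\medskip\noindent\textbf{Theorem.} {\itshape
Given $0<\delta<1$ and $n>0$, there are integers $M$ and $N_2$ for which {\rm(i)--(iii)} imply the following. There are real numbers $\kappa_l$ and a real polynomial $F$ with no terms of degree below two, all analytic in $(E,\mu)$. Define $E_{mk}$ by $\Phi_k=2\pi m$, where
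\be\label{Phi}
\Phi_j=S_0/h-\pi-(j+\tfrac12)\alpha+F(hj,h)/h .
\ee
For each small $h$, and all $\mu\in\mathcal M$ outside a set of measure at most $h^n$, consider any $(m,k)$ with $E_{mk}\in\mathcal E$ and $0\le k\le h^{-1+\delta}$. Then $H$ has exactly one $x$-even and one $x$-odd level within $\eta=h^{N_2}$ of $E_{mk}$. The odd level exceeds the even one by
\be\label{main}
\Delta E_{mk}=\frac{2h}{T_0}\,a_k\,
\exp\Big(-\frac{K_0}{h}-\sum_{l=2}^{\lceil1/\delta\rceil}\kappa_l\,h^{l-1}k^l\Big)
\big(1+O(h(k+1))\big).
\ee
Classical quantities are evaluated at $E_{mk}$, and the error is uniform in $m$, $k$ and $\mu$.}

\medskip
The $\kappa_l$ are classical quantities, defined in (\ref{Kdef}) below, and (\ref{kappa}) gives $\kappa_2$ as an integral along the orbit. Our $\alpha$ and $m$ differ from those of \cite{CW} by a relabelling. In the proof, $c$ and $C$ are positive constants that may change from line to line. We put $N_1=n+4$, and then choose $N_2$, $N$ and $M$ sufficiently large, in that order.

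We work with analytic symbols. These are series $a=\sum h^la^{(l)}$ whose terms are holomorphic on a common neighbourhood and obey $|a^{(l)}|\le C^{l+1}l!$. Optimal truncation makes such a series a function, up to $O(e^{-c/h})$. Three standard facts are needed \cite{Sj,HiS,RSV}, all valid with holomorphic parameters.
\begin{enumerate}
\item[(A)] Let $\varphi$ be an analytic solution of the eikonal equation of an analytic differential operator, with characteristics transverse to a hypersurface. Given an analytic symbol on the hypersurface, the transport equations for $ae^{\varphi/h}$ have a unique local solution, and it is an analytic symbol.
\item[(B)] Stationary phase at a non-degenerate critical point takes analytic symbols to analytic symbols. If the real part of the exponent has a non-degenerate maximum there along the contour, the result equals the integral up to an exponentially small relative error.
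\item[(C)] A kernel $ae^{\varphi/h}$ with $a^{(0)}\neq0$, whose phase has non-zero mixed second derivative, has a local inverse of the same kind.
\end{enumerate}

Transverse states will be labelled by a small complex number $w$. A kernel $R(z,w)$ acts on this label by
\be\label{comp}
(v\circ R)(w)=\frac1{\pi h}\int v(\bar\zeta)\,R(\zeta,w)\,e^{-|\zeta|^2/h}\,d^2\zeta ,
\ee
evaluated by (B), and kernels multiply by the same rule. The identity is $e^{zw/h}$ and the adjoint is $R^*(z,w)=\overline{R(\bar w,\bar z)}$. Give $z$ and $w$ weight one, and $h$ weight two. Let $\G$ consist of the kernels $ae^{\varphi/h}$, even in $(z,w)$, for which $\varphi+h\log a-zw$ contains only weights four and higher. We call the part of lowest weight the leading term. By (B) and (C), $\G$ is a group. Multiplying by an element whose leading term has weight $l$ adds that term at weight $l$ and changes nothing lower, since cross terms have weight at least $l+2$.

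The harmonic transverse motion is described by
\be\label{psi}
\psi(t,y;w)=\frac{1}{(\pi h)^{1/4}Y^{1/2}}
\exp\frac1h\Big(\frac{i\dot Y}{2Y}y^2+\frac{\sqrt2\,yw}{Y}-\frac{\tilde Y}{2Y}w^2\Big),
\ee
which solves the Schr\"odinger equation of the oscillator $\omega^2(x(t))$. By a \emph{beam} we mean a solution $v=h^{-1/4}ae^{\varphi/h}$ of $(H-E)v=0$ in the sense of (A), even in $(y,w)$, with the following property. Its leading amplitude on the axis, and its phase up to second order in $(y,w)$, are those of a constant times
\[
p^{-1/2}\exp\Big(\frac ih\int_0^t\dot x^2dt\Big)\,\psi(t,y;w),\qquad x=x(t).
\]
At fixed $x$, by (C), a beam is a constant times $\psi(t)\circ R$ with $R\in\G$. Hence any two beams on the same branch $t(x)$ differ by a constant and an element of $\G$. Composing finitely many local beams therefore continues a beam along any compact interval free of turning points.

Part (a) of the appendix constructs the solution that decays through a turning point. At $x_1$ it has three branches, with $0<t<T_0/2$:
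\begin{itemize}
\item a barrier beam $v^b$, with time $-i\tau$ and constant $1$;
\item an outgoing beam $v^+$, with time $t$ and constant $e^{-i\pi/4}$;
\item an incoming beam $v^-$, with time $-t$ and constant $e^{i\pi/4}$.
\end{itemize}
At $x_2$ the beam $v^+$ is reflected into a beam $v^r$, with time $T_0-t$ and constant $e^{-3\pi i/4}$. Since $\psi(t+T_0;w)=e^{-i\alpha/2}\psi(t;e^{-i\alpha}w)$, we have
\[
v^r=v^-\circ U .
\]
Here $U$ is an element of $\G$ multiplied by $e^{i(S_0/h-\pi-\alpha/2)}$ and by the rotation $\exp(e^{-i\alpha}zw/h)$.

Fix an interval $\I$ inside the well and a smooth function $\chi(x)$ that rises from $0$ to $1$ across it. The pieces join into one compactly supported function $\hat v$, which equals $v^++(1-\chi)v^-+\chi v^r$ over $\I$. Let $d(x)=\int_{|x|}^{x_1}p\,dx'$ for $|x|<x_1$, and $d=0$ otherwise, so that $d(0)=K_0/2$. Part (a) gives, for small $w$,
\be\label{loop}
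|\hat v|\le h^{-C}e^{(-d-cy^2+C|w|^2)/h},\qquad
(H-E)\hat v=[H,\chi](v^r-v^-)+O(e^{-(d+c)/h}).
\ee
Derivatives obey the same bounds, with extra powers of $1/h$.

Flux conservation makes $U$ unitary in a suitable sense. Define
\[
W(f,g)=\frac h{2i}\int(f\partial_xg-g\partial_xf)\,dy,\qquad
J(z,w)=W\big(\overline{v^+(\bar z)},v^+(w)\big).
\]
Then $J=J^*\in\G$, and $J$ is independent of $x$. The corresponding kernel between oppositely moving beams vanishes: it too is independent of $x$, but its phase is not. A decaying solution carries no flux, so $v^-$ and $v^r$ both have flux kernel $-J$. It follows that $U^*JU=J$.

We next put $U$ in normal form. Composing all the beams with $G\in\G$ replaces $U$ by $G^{-1}UG$ and $J$ by $G^*JG$. Let $D$ be the diagonal operator with entries $e^{i\Phi_j}$, where $j$ is the eigenvalue of $z\partial_z$. By (A), applied to the evolution generated by $F(hz\partial_z,h)$, it is a kernel of the same type as $U$. We claim that $G$ and a real $F$ can be chosen so that
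\be\label{nf}
J\ \text{and}\ D^{-1}U\ \text{equal the identity below weight }M .
\ee
Suppose that this holds below weight $l<M$, and let $g_1$ and $g_2$ be the two terms of weight $l$. First remove $g_1$, using a $G$ with leading term $-g_1/2$. Flux conservation then gives $g_2^*=-g_2$. A further $G$, with leading term $g=-g^*$, leaves $J$ unchanged at this weight and adds $g(z,w)-g(e^{i\alpha}z,e^{-i\alpha}w)$ to $g_2$. By (ii) this removes every monomial with unequal powers of $z$ and $w$. What remains is $i$ times a real polynomial in $(zw,h)$, and it is absorbed into $F$. This proves (\ref{nf}) by induction.

To pass to individual states, expand
\[
v=\sum_j\frac{v_j\,w^j}{\sqrt{j!\,h^j}},\qquad
R=\sum_{i,j}\frac{R_{ij}\,z^iw^j}{\sqrt{i!\,j!\,h^{i+j}}},
\]
and write $v[\mathbf c]=\sum c_jv_j$. We truncate at an even integer $L\sim h^{-1+\delta/2}$, so that $k\ll L\ll1/h$. A quantity is \emph{negligible} if it is $O(e^{-CL})$ for every $C$, and $\simeq$ means equality up to such a quantity. Multiplication by $C^L$ or by powers of $h$ preserves this property.

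Two estimates on the coefficients are needed, and both come from Cauchy's inequality. For the first, take $j\le i\le\epsilon/h$ with $\epsilon$ small and $i\geq1$. The circle $|w|^2=hi$ gives $|v_i|\le h^{-C}C^ie^{-(d+cy^2)/h}$. For $R\in\G$, the circles $|z|=(hi)^{1/4}$ and $|w|=(hi)^{3/4}$ give
\[
|R_{ij}|\le C^{i+1}(hi)^{(i-j)/4}.
\]
In the well, (B) lets us integrate (\ref{comp}) over a small disc. This gives $\sum_i\pi_iv_iR_{ij}$ for the $j$th coefficient, where $0\le\pi_i\le1$, and $\pi_i=1-O(e^{-c/h})$ for $i\le2L$. The terms with $i>\epsilon/h$ are exponentially small if the disc is small enough. For $j\le L$, those with $2L<i\le\epsilon/h$ are at most $h^{-C}(C(hi)^{1/8})^i$, and their sum is negligible. Hence
\be\label{trunc}
(v\circ R)_j\simeq\sum_{i\le2L}v_iR_{ij}\qquad(j\le L).
\ee
The same holds for derivatives, for products of kernels, for $R=U$, and with $L/2$ in place of $L$.

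For the second estimate, let $R\in\G$ equal the identity below weight $M$, and put $\beta=\delta/16$. Take $j\le i\le2L$ and $\nu=\max(i,1)$, and use the circles $|z|=h^{-2\beta}\sqrt{h\nu}$ and $|w|=h^{2\beta}\sqrt{h\nu}$. Both radii are $O(h^{\delta/8})$, so on them $R=e^{zw/h}(1+O(h^{M\delta/8-1}))$. Stirling's formula gives $\sqrt{i!\,j!}\,\nu^{-(i+j)/2}e^\nu\le C\sqrt\nu\,e^{(i-j)/2}$. The case $i<j$ is symmetric, so for $M$ large
\be\label{band}
|R_{ij}-\delta_{ij}|\le h^{N+\beta|i-j|}\qquad(i,j\le2L).
\ee
This applies to $J$ and $D^{-1}U$. The same argument bounds the $E$-derivative of $D^{-1}U$.

It also covers a kernel $ae^{\varphi/h}$ that has the phase of $J$ and an arbitrary amplitude. Expand $a$ up to weight $M$. Each non-constant monomial is a product of factors $h$ and of creation and annihilation operators, the latter of norm $O(\sqrt{hL})$. So the matrix, for $i,j\le2L$, is $a^{(0)}(0)$ times the identity plus a term of norm $o(1)$. Applying this to Gram matrices at any $x\in\I$, we find for $\mathbf b$ supported on $j\le2L$ that
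\be\label{gram}
\|v^\pm[\mathbf b]\|_{L^2(dy)}\asymp|\mathbf b|,\qquad
\|(h\partial_x\mp ip)v^\pm[\mathbf b]\|_{L^2(dy)}=o(|\mathbf b|).
\ee
Likewise each derivative in $E$ costs at most a factor $C/h$.

We can now close the loop. Part (b) of the appendix shows that, outside a set of $\mu$ of measure $h^n$, two properties hold for all the pairs $(m,k)$ in the theorem. First,
\be\label{sep}
|e^{i\Phi_j}-e^{i\Phi_k}|\ge h^{N_1}\quad\text{at }E_{mk},\qquad j\le L,\ j\ne k .
\ee
Second, each parity in $x$ has at most one level within $\eta$ of $E_{mk}$. We assume both from here on.

For $|E-E_{mk}|\le\eta$, condition (\ref{sep}) persists with half the bound. In the norm $\sum_jh^{-\beta|j-k|}|c_j|$, the matrix $(U_{ij})_{i,j\le L}$ differs from $D$ by $O(h^{N-1})$, by (\ref{band}). It therefore has a simple eigenvalue $\lambda(E)=e^{i\Phi_k}+O(h^{N-1})$, continuous in $E$, whose eigenvector satisfies
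\be\label{cj}
c_k=1,\qquad |c_j|\le h^{2+\beta|j-k|}\quad(j\ne k).
\ee
For $L<i\le2L$, (\ref{band}) and (\ref{cj}) give $|(U\mathbf c)_i|\le Lh^{\beta(i-k)}$, which is negligible. Hence $v^r[\mathbf c]\simeq\lambda v^-[\mathbf c]$. Both beams carry the same flux, which is close to $-1$, so $|\lambda|\simeq1$.

Since $h\partial_E\Phi_k=T_0+O(h(k+1))$, the argument of $\lambda$ vanishes at some $E_*=E_{mk}+O(h^N)$. At this energy put $u=\hat v[\mathbf c]$. Then (\ref{loop}) gives
\be\label{qm}
\|e^{d/h}(H-E_*)u\|\simeq0,\qquad \|e^{d/h}u\|+\|e^{d/h}\nabla u\|\le C^L .
\ee

To normalise $u$, hold $\mathbf c$ fixed, differentiate (\ref{loop}) with respect to $E$, and take the scalar product with $u$. The term containing $(H-E_*)\partial_E\hat v$ is negligible, by (\ref{qm}) and the symmetry of $H$. For any $f$ and $g$ we have $\int f[H,\chi]g=-ih\int\chi'W(f,g)\,dx$. What is left is therefore
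\be\label{norm}
\|u\|^2\simeq-ih\,\mathbf c^*J\,(\partial_EU)\,\mathbf c=T_0+O(h(k+1)).
\ee

The functions $u^\pm=u(x,y)\pm u(-x,y)$ also satisfy (\ref{qm}). So each parity has a level $E^\pm\simeq E_*$, and this is its only level within $\eta$ of $E_{mk}$. The projections $\phi^\pm$ of $u^\pm$ on the corresponding eigenfunctions then satisfy $\|\phi^\pm-u^\pm\|\simeq0$.

This approximation extends under the barrier. Put $f=e^{(1-h)d/h}(\phi^\pm-u^\pm)$. Agmon's identity reads
\[
\tfrac12h^2\|\nabla f\|^2+\int\big(V_\mu-E^\pm-\tfrac12(1-h)^2d'^2\big)|f|^2
=-\Re\big\langle f,e^{(1-h)d/h}(H-E^\pm)u^\pm\big\rangle .
\]
The right side is at most $\|f\|$ times a negligible quantity. By (i), the coefficient of $|f|^2$ is at least $ch^{5/3}$ for $|x|\le x_1-h^{2/3}$. Elsewhere it is bounded below, and the weight is bounded. Thus $f$ and $\nabla f$ are negligible in $L^2$.

Let $\theta(x)$ rise linearly from $0$ to $1$ on $[0,h]$ and be constant outside. Green's formula gives
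\[
(E^--E^+)\int\theta\,\overline{\phi^+}\phi^-
=\tfrac12h^2\int\theta'\big(\overline{\phi^+}\partial_x\phi^--\phi^-\partial_x\overline{\phi^+}\big).
\]
The integral on the left is $\|u\|^2$, up to a negligible error. On the right, replacing $\phi^\pm$ by $u^\pm$ costs $e^{-K_0/h}$ times a negligible quantity. By (\ref{qm}), the $y$-integral is then constant in $x$ to the same accuracy, and at $x=0$ it equals $4\int\bar u\,\partial_xu\,dy$. We arrive at
\be\label{herr}
\frac{\|u\|^2}{2h}\,e^{K_0/h}\,\Delta E_{mk}\simeq\sum_{i,j\le L}\bar c_iZ_{ij}c_j ,
\qquad
Z(z,w)=h\,e^{K_0/h}\int\overline{v^b(\bar z)}\,\partial_xv^b(w)\Big|_{x=0}dy .
\ee

It remains to evaluate the coefficients of $Z$. By (B), $Z=be^{\Omega/h}$ with $b$ an analytic symbol. The phase is even, and $\Omega^*=\Omega$, because it is also the phase of the Gram kernel of $v^b$. The Gaussian integral of (\ref{psi}) gives $b^{(0)}(0)=B^{-1/2}$, and the quadratic part of $\Omega$ is
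\[
\Omega_2=\frac1B\Big(zw+\frac s2(z^2+w^2)\Big).
\]
The diagonal coefficients of $B^{-1/2}e^{\Omega_2/h}$ are the squared norms of the $\psi_k(-i\tau_0)$, so they are positive. A second Gaussian integral gives their generating function,
\[
B^{-1/2}\big[(1-\xi/B)^2-s^2\xi^2/B^2\big]^{-1/2}=(B-2\xi+A\xi^2)^{-1/2}.
\]
They are therefore the $a_k$ of (\ref{harm}). Since $s\neq0$, the only singularity nearest the origin is at $\xi=1/\rho$, and
\be\label{ak}
a_k\sim\rho^k\Big(\frac{1+|s|}{2\pi k|s|B}\Big)^{1/2}\qquad(k\to\infty).
\ee

For $k=0$ we have simply $Z_{00}=a_0(1+O(h))$. For $k\ge1$, apply Cauchy's formula on the torus $z=\sqrt\xi\,e^{i\vartheta_1}$, $w=\sqrt\xi\,e^{i\vartheta_2}$. There
\[
\Re\Omega_2=\frac\xi B\Big[\cos(\vartheta_1+\vartheta_2)+\frac s2(\cos2\vartheta_1+\cos2\vartheta_2)\Big].
\]
This has exactly two global maxima, both non-degenerate and of value $\rho\xi$. They lie at $\bar z=w=\pm\varepsilon\sqrt\xi$, where $\varepsilon^2=\sgn s$. They persist for $\Re\Omega$, since $\Omega/\xi$ is analytic in $\xi$, and they remain on $z=\bar w$ because $\Omega^*=\Omega$. Thus the maximum value is the analytic function
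\[
\Lambda(\xi)=\max_{|w|^2=\xi}\Omega(\bar w,w)=\rho\xi+O(\xi^2).
\]
At the maxima, $z\partial_z\Omega=w\partial_w\Omega=\xi\Lambda'(\xi)$. Put $I=hk$, and fix $\xi$ by $\xi\Lambda'(\xi)=I$. The maxima are then saddle points of $\Omega-I\log zw$, and
\be\label{torus}
Z_{kk}=k!\Big(\frac h\xi\Big)^ke^{\Lambda(\xi)/h}\int b\,e^{k\Theta_I(\vartheta)}\,\frac{d^2\vartheta}{4\pi^2}.
\ee
Here the angles are measured from one saddle, and $\Theta_I=(\Omega-\Lambda)/I-i(\vartheta_1+\vartheta_2)$.

If $r$ is the angular distance to the nearer saddle, then
\[
\Re\Theta_I\le-cr^2,\qquad \Theta_I-\Theta_0=O(Ir^2),\qquad b=B^{-1/2}+O(I).
\]
So the integral in (\ref{torus}) differs from its harmonic value by $O(I/k)$. With the harmonic data, (\ref{torus}) is a formula for $a_k$, and by (\ref{ak}) the harmonic integral is comparable to $1/k$. Dividing one formula by the other gives
\be\label{Kdef}
Z_{kk}=a_ke^{-\K(I)/h}\big(1+O(I)\big),\qquad
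\K(I)=I-\Lambda(\xi)+I\log\frac{\rho\xi}{I}=\sum_{l\ge2}\kappa_lI^l .
\ee
The terms with $l>\lceil1/\delta\rceil$ contribute $O(I)$ to $\K/h$, since $I\le h^\delta$.

The other terms in (\ref{herr}) are controlled by
\[
|Z_{ij}|\le C^{1+|i-k|+|j-k|}\,|Z_{kk}| .
\]
For $i,j\le2k$ this follows from Cauchy's formula on the same torus, because $\xi\asymp hk$ and $\sqrt{i!/k!}\,k^{(k-i)/2}\le C^{|i-k|}$. Otherwise $k\le\max(|i-k|,|j-k|)$, and the crude bounds $|Z_{ij}|\le C^{1+i+j}$ and $|Z_{kk}|\ge C^{-k-1}$ suffice. By (\ref{cj}), these terms change the sum by a relative amount $O(h^2)$. The negligible error in (\ref{herr}) is smaller still, as is the effect of replacing $E_*$ by $E_{mk}$. Combining (\ref{norm}), (\ref{herr}) and (\ref{Kdef}) proves the theorem.\hfill$\square$

\medskip
The theorem settles the range of validity of (\ref{harm}). Its relative error is $O(h(k+1)^2)$ when $k=o(h^{-1/2})$. At $k\sim h^{-1/2}$ it is wrong by the factor $e^{-\kappa_2hk^2}$, and part (c) of the appendix shows that $\kappa_2$ is in general non-zero. For large $k$, (\ref{ak}) turns the prefactor into $h^{3/2}$ times a function of $I$. This is the form predicted by Wilkinson \cite{Wi}, so (\ref{main}) connects the two regimes.

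The exceptional values of $\mu$ are those at which near-degeneracies may occur, which is the cause given in \cite{CW} for occasional defects in the sequences. Taking $n=2$ and applying the Borel--Cantelli lemma, we see that for almost every $\mu\in\mathcal M$ there are no defects in our range of $k$ once the integer $1/h$ is large enough. We have not treated $k$ proportional to $1/h$, where resonance-assisted tunnelling \cite{BSU} may intervene. Nor have we treated the states of the chaotic sea, or the fixed-energy spectrum of $1/h$ also studied in \cite{CW}.

\bigskip\noindent{\bf Appendix}\medskip

\noindent(a) \emph{Turning points.} Let $X$ be the distance from a turning point, positive in the well, so that $V_0-E=-fX+O(X^2)$ with $f>0$. Let $t_0=0$ or $T_0/2$ be the time at which the orbit reaches it. Use (A) to solve $ih\partial_t\Psi=(H-E)\Psi$ for small complex $t$, with the $x$-independent initial value $\psi(t_0)\circ R$, where $R\in\G$. On the axis, the phase of $\Psi$ is
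\[
\varphi_0=i(fXt-f^2t^3/6)+O(|X^2t|+|Xt^3|+|t|^5).
\]
For small real $y$, the full phase obeys $\Re\varphi\le\Re\varphi_0-cy^2+C|w|^2$. Define
\[
v=\Big(\frac f{2\pi h}\Big)^{1/2}\int\Psi\,dt ,
\]
integrating from $re^{-5\pi i/6}$ to $re^{-\pi i/6}$, with $r$ small and fixed. Take $|X|\le X_0\ll r^2$. Then $(H-E)v$ consists of endpoint terms and the remainder from (A). For small $w$ it is $O(e^{-cr^3/h})$, which is exponentially smaller than $e^{-d/h}$ because $d=O(X_0^{3/2})$.

The critical points of $\varphi_0$ are the two small solutions of $x(t_0+t)=x$. An analytic change of $t$ makes $\varphi_0$ a cubic polynomial \cite{CFU}, so the contour can be deformed as for the Airy function. For $X>0$ it passes through both real saddles. For $X<0$ it passes through the saddle with $\Im t<0$. On this contour $\Re\varphi_0\le-d$, which gives the first bound in (\ref{loop}), uniformly through the turning point.

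For $|X|$ comparable to $X_0$, (B) turns each saddle into a beam. Its quadratic phase is that of $\psi(t_0+t)$, since this phase is transported by the linearised flow. The constant in its amplitude can be found as $X\to0$, where $\partial_t^2\varphi_0\sim-if^2t$ and $p\sim f|t|$. It is $e^{-i\pi/4}$ for $t>0$, $e^{i\pi/4}$ for $t<0$, and $1$ for imaginary $t$. At $x_2$ we choose $R$ and a constant factor so that the incoming beam is $v^+$.

Finally, join these integrals to the beams by a partition of unity in $x$. Cut off at small $|y|$, just beyond $x_2$, and near $x=-x_1/2$. For small enough $w$, each of these operations makes an error $O(e^{-(d+c)/h})$. This proves (\ref{loop}).

\medskip\noindent(b) \emph{Near-degeneracies.} There are $O(h^{-2})$ pairs $(m,k)$. Fix one, and a parity in $x$. Since $S_0$ does not depend on $\mu$, we have $dE_{mk}/d\mu=O(h(k+1))=o(hL)$. First-order perturbation theory gives $\partial_\mu\alpha=\int_0^{T_0}|Y|^2dt>0$. Along $E=E_{mk}(\mu)$, therefore,
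\[
\frac d{d\mu}(\Phi_j-\Phi_k)=-(j-k)\big(\partial_\mu\alpha+O(hL)\big).
\]
For each $j$, condition (\ref{sep}) fails on $O(L)$ intervals of total length $O(h^{N_1})$. We discard these. Over all $(m,k,j)$ this costs measure $O(h^{N_1-3})$, and for the fixed pair it leaves $O(h^{-2})$ intervals. From now on $\mu$ lies in one of them.

Let $\phi$ be a normalised eigenfunction with $|E-E_{mk}|\le\eta$, and put $\gamma_j^\pm=W(\phi,v_j^\pm)$. These numbers are independent of $x\in\I$, up to negligible errors. By (\ref{gram}) and elliptic regularity they are $O(h^{-C})$ for $j\le2L$. Integrate $\phi$ against $(H-E)$ applied to $(1-\chi)$ times the solution through $x_1$. This gives $\gamma_j^+\simeq-\gamma_j^-$. Doing the same with $\hat v_j$ gives $\gamma_j^-\simeq\sum_{i\le2L}U_{ij}\gamma_i^-$ for $j\le L$. Hence, by (\ref{band}),
\be\label{gam}
|1-e^{i\Phi_j(E)}|\,|\gamma_j^\pm|\le h^{N-C}\qquad(j\le L).
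\ee
Evaluating the beams at $E_{mk}$ instead of $E$ changes $\gamma_j^\pm$ by $O(\eta h^{-C})$. We do so from here on, which makes $\gamma_j^\pm$ linear in $\phi$.

Let $\mathcal H$ be the span of the eigenfunctions of the chosen parity with $|E-E_{mk}|\le\eta$. Its dimension is $O(h^{-2})$. By (\ref{sep}) and (\ref{gam}), the bound
\be\label{small}
\gamma_j^\pm=O(h^2)\quad\text{for all }j\le L
\ee
holds for unit vectors in two cases. One is an eigenfunction with $|E-E_{mk}|=\eta$. The other is the subspace of $\mathcal H$, of codimension at most one, on which $\gamma_k^+$ vanishes at a chosen point of $\I$.

We claim that (\ref{small}) forces a unit vector $\phi\in\mathcal H$ to satisfy
\be\label{obs}
\|y\phi\|^2\ge chL .
\ee
Fix $x\in\I$, with norms now taken in $y$, and put $g_\pm=h\partial_x\phi\mp ip\phi$. Let $f$ be a unit vector in the span of the $\psi_i(\pm t)$ with $i\le L/2$. Since $\psi(\pm t)$ is a multiple of $v^\pm\circ R$ for some $R\in\G$, (\ref{trunc}) gives $f\simeq v^\pm[\mathbf b]$ with $\mathbf b$ supported on $j\le L$. Then (\ref{gram}) and (\ref{small}) give
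\[
\Big|\int fg_\pm\,dy\Big|\le o(1)\|\phi\|+O(h).
\]
The $\psi_i(\pm t)$ are the eigenfunctions of a positive quadratic form in $y$ and $-ih\partial_y$, with eigenvalues $h(i+\frac12)$. So the part of $\bar\phi$ outside their span has squared norm at most $C(\|y\phi\|^2+\|h\partial_y\phi\|^2)/(hL)$. Insert both estimates in $2ip\|\phi\|^2=\int\bar\phi\,(g_--g_+)\,dy$, and integrate over $\I$. With norms taken over the plane again, where $\|h\partial_x\phi\|=O(1)$, we find
\[
\int_{\I\times\mathbb R}|\phi|^2\le o(1)+C\Big(\frac{\|y\phi\|^2+\|h\partial_y\phi\|^2}{hL}\Big)^{1/2}.
\]
The function $\phi$ is exponentially small outside a fixed compact set. The virial identity for $y\partial_y$, cut off outside that set, gives $\|h\partial_y\phi\|^2\le C\|y\phi\|^2+O(\eta/h)$.

If (\ref{obs}) failed along a sequence $h\to0$, the mass of $\phi$ over $\I$ would therefore tend to zero, as would $\|y\phi\|$ and $\|h\partial_y\phi\|$. A subsequence has a limiting phase-space probability measure. This lies on an energy shell and is flow-invariant, because $\|(H-E_{mk})\phi\|=o(h)$ \cite[Ch.~5]{Zw}. It is thus carried by the two periodic orbits on the axis, and by parity it weights them equally. It must then give positive mass to $\I$. This contradiction proves (\ref{obs}).

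Now list the levels of the chosen parity in increasing order, and put $e_l=E_l-E_{mk}$. Only $O(h^{-2})$ of them matter, and they are piecewise analytic in $\mu$. By the Hellmann--Feynman formula and (\ref{obs}), the one-sided derivatives of $e_l$ are positive whenever $|e_l|=\eta$. So each $e_l$ passes through each of $\pm\eta$ at most once in our interval. The interval therefore splits into $O(h^{-2})$ pieces, on each of which the set of levels with $|e_l|<\eta$ is fixed. If this set has $\ell\ge2$ members, then (\ref{obs}) on the subspace of codimension at most one gives
\[
\frac d{d\mu}\sum e_l\ \ge\ (\ell-1)\,chL-\ell\,o(hL)\ \ge\ \ell h .
\]
Since $|\sum e_l|\le\ell\eta$, such a piece has length at most $2\eta/h$. Discarding all of them costs measure $O(\eta h^{-7})$. For $N_2\ge n+8$, the total measure discarded is less than $h^n$.

\medskip\noindent(c) \emph{The coefficient $\kappa_2$.} Let $V_4(x)$ be the coefficient of $y^4$ in $V$. The characteristics of the quadratic phase $\varphi_2$ in (\ref{psi}) are $y=(\zeta Y+w\tilde Y)/\sqrt2$, where $\zeta=\partial_w\varphi_2$ is constant. Along them, the eikonal equation gives for the quartic phase
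\[
i\frac{d\varphi_4}{dt}=V_4y^4+\frac{(\dot y^2+\omega^2y^2)^2}{8\dot x^2}
=:\sum_{l=-2}^2Q_l(t)\,\zeta^{2+l}w^{2-l}.
\]
At the turning points, the $Q_l$ have at worst double poles. These have no residue, because $\dot y^2+\omega^2y^2$ is stationary there and $\dot x^2$ is even about them. By part (a), the branches of $\varphi_4$ are critical values of a single phase, so they are values of one meromorphic function of $t$.

Write $\varphi_{4,l}$ for the coefficient of $\zeta^{2+l}w^{2-l}$ in $\varphi_4$. At weight four, (\ref{nf}) says that
\[
\varphi_{4,l}(t+T_0)=e^{2il\alpha}\varphi_{4,l}(t)\quad(l\ne0),\qquad
\Re\varphi_{4,0}(t)=0\quad(t\text{ real}).
\]
These conditions fix the constants of integration, apart from an irrelevant phase.

The expression for $\K$ is stationary in $\xi$. So $-\kappa_2$ is the quartic part of $\Omega(\bar w,w)$ at $w=\varepsilon\rho^{-1/2}$. This equals $2\Re\varphi_4(-i\tau_0)$, taken at $\zeta=\partial_w\Omega_2=\bar\varepsilon\rho^{1/2}$. Putting $\sigma=\rho\sgn s$, we obtain
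\be\label{kappa}
\kappa_2=2\sum_{l=-2}^2\sigma^l\,\fp\!\int_0^{\tau_0}Q_l(-i\tau)\,d\tau
+\sum_{l\ne0}\frac{\sigma^le^{-il\alpha}}{\sin l\alpha}\,\fp\!\int_0^{T_0}Q_l(t)\,dt ,
\ee
where $\fp$ is the Hadamard finite part. Every term is real, by time reversal.

A separable potential is excluded by (iii), but it provides a check on (\ref{kappa}). The terms $l$ and $-l$ then cancel, leaving $3V_4\tau_0/\omega^2+\frac12\omega^2K_0''(E)$. As expected, this is the coefficient of $I^2$ in $K_0(E-\omega I-3V_4I^2/2\omega^2)$.

To see that $\kappa_2$ is in general non-zero, add $\nu g(x)y^4$ to $V$, where $\nu\ge0$ and $g$ is a non-negative even polynomial. This changes neither the hypotheses nor any quantity in (\ref{harm}). The first sum in (\ref{kappa}) changes by $2\nu\int_0^{\tau_0}gy^4\,d\tau$. Here $y$ is real or purely imaginary, and not identically zero, so this change is positive. The change in the second sum is at most $C\nu\max_{[x_1,x_2]}g$. Choose $g$ close to one on most of the barrier and small in the well. Then $\kappa_2$ is a strictly increasing linear function of $\nu$, and it vanishes for at most one value.

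\end{document}
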